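\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\linf}{\ell_{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Biased riffle shuffles and disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Assaf, Diaconis and Soundararajan found the separation and
  L-infinity cutoff for riffle shuffles with a biased cut, using
  quasisymmetric functions and a contour integral. We give a short
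  proof by counting. Each distance is a sum over collections of
  disjoint cycles. Without the disjointness the sum is an exponential,
  and one union bound controls the difference.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We study the $\theta$-shuffle of a deck of $n$ cards. A binomial
$(n,\theta)$ number of cards is cut off the top. The two piles are then
merged by dropping cards one at a time from their bottoms, each pile
being chosen with probability proportional to its current size. Write
$P^{*k}(w)$ for the chance that $k$ independent shuffles produce the
permutation $w \in \Sn$. The separation and $\linf$ distances to the
uniform distribution are
\begin{equation}
  \SEP(k) = \max_w \big( 1 - n!\,P^{*k}(w) \big),
  \qquad
  \linf(k) = \max_w \big| 1 - n!\,P^{*k}(w) \big|.
\end{equation}
Throughout, $\theta_j = \theta^j + (1-\theta)^j$. The purpose of this
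note is to give a simple proof of the following theorem of Assaf,
Diaconis and Soundararajan \cite{ADS2012}.

\begin{theorem}
  Fix $0<\theta<1$. Let $k=k(n)$ be positive integers, and define
  $c=c(n)$ by
  \begin{equation}
    k = \frac{2\log n - \log 2 + c}{-\log \theta_2}.
    \label{e:k}
  \end{equation}
  If $c$ is bounded below, then as $n \to \infty$,
  \begin{equation}
    \SEP(k) \sim 1-\exp(-e^{-c}),
    \qquad
    \linf(k) \sim \exp(e^{-c})-1.
    \label{e:main}
  \end{equation}
  \label{thm:main}
\end{theorem}

Both distances therefore have a cutoff at $2\log n/(-\log\theta_2)$,
with a bounded window. The statement above corrects two slips in
Theorem~1 of the arXiv version of \cite{ADS2012}. There the two right
hand sides of \eqref{e:main} are interchanged, and $c$ is held fixed
while $k$ is rounded down. The rounding cannot be ignored; see
Remark~\ref{rem:floor}.

The proof in \cite{ADS2012} obtains closed formulae for the two
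distances from the theory of quasisymmetric functions. The formula for
$\linf$ is then estimated by the saddle point method, with a generating
function, Cauchy's integral, Stirling's formula and a division of the
circle into two arcs. We get the formulae by counting the permutations
that fix a random word, and we replace the saddle point method by a
union bound. This treats the two distances at once, with an explicit
error bound valid for all $n$, $k$ and $\theta$. No outside result is
used.

Section~\ref{sec:shuffling} reviews earlier work and describes the
shuffle by random labels. The closed formulae are derived in
Section~\ref{sec:symmetries}. Section~\ref{sec:main} contains the union
bound and the proof of Theorem~\ref{thm:main}, and then recovers the
extensions in \cite{ADS2012} where $\theta$ varies with $n$.

\section{Riffle Shuffling}
\label{sec:shuffling}

The case $\theta=1/2$ is the Gilbert-Shannon-Reeds shuffle, analyzed in
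\cite{AD1986} and \cite{BD1992}. Biased cuts were introduced in
\cite{DFP1992}. The bound $\SEP(k) \le \binom{n}{2}\theta_2^k$ comes
from \cite{Fulman1998}. Lower bounds in total variation are in
\cite{Lalley2000}, and \cite{Sellke2022} proves a total variation
cutoff, which occurs earlier than the one studied here. The book
\cite{DF2023} is a general reference.

Separation is the chance of a match in a birthday problem with unequal
probabilities, so that half of Theorem~\ref{thm:main} can also be
reached by Poisson approximation. The birthday problem is treated by
Poisson embedding in \cite{CP2000}. Recently, \cite{FN2026} used
factorial moments to find the separation profile for a wider class of
cut distributions. A Poisson limit does not by itself determine
$\linf$, which is the mean of an unbounded function of the matches. We
know of no proof of the $\linf$ half other than that of \cite{ADS2012}.

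Our starting point is the standard description of inverse shuffles by
labels, found in \cite{AD1986} and, with bias, in
\cite{Fulman1998,Lalley2000}. Let $X_1,\ldots,X_n$ be independent
binary numbers with $k$ digits, the digits being independent and equal
to $0$ with probability $\theta$. Call $X_i$ the \emph{label} of card
$i$. Write $\id$ for the identity and $\rev$ for the permutation that
reverses the deck. The next lemma is also a consequence of
\cite[Theorem 2.1]{Stanley2001}.

\begin{lemma}
  For every $w \in \Sn$,
  \begin{displaymath}
    \Prob\{X_1 < \cdots < X_n\} \le P^{*k}(w) \le
    \Prob\{X_1 \le \cdots \le X_n\}.
  \end{displaymath}
  The lower bound is attained at $\rev$ and the upper bound at $\id$.
  \label{lem:labels}
\end{lemma}

\begin{proof}
  A cut of size $m$ followed by a given interleaving has probability
  \begin{displaymath}
    \binom{n}{m}\theta^m(1-\theta)^{n-m} \cdot \frac{m!\,(n-m)!}{n!}
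    = \theta^m(1-\theta)^{n-m}.
  \end{displaymath}
  So an inverse shuffle gives each card an independent digit and moves
  the cards with digit $0$ to the top, preserving the order within each
  group. Do this $k$ times, writing each new digit to the left of the
  old ones. By induction on $k$, the deck is then sorted by label, with
  ties left in their original order. Hence it reads $v_1,\ldots,v_n$
  exactly when
  \begin{displaymath}
    X_{v_1} \le \cdots \le X_{v_n}, \qquad
    \text{with $X_{v_i}<X_{v_{i+1}}$ whenever $v_i>v_{i+1}$.}
  \end{displaymath}
  The labels are exchangeable, so the chance of this lies between the
  two bounds. Strictness is required everywhere for $\rev$ and nowhere
  for $\id$. Finally, $k$ inverse shuffles have the law of the inverse
  of $k$ shuffles, and $\id$ and $\rev$ are their own inverses.
\end{proof}

\section{Symmetries of the Labels}
\label{sec:symmetries}

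Let $n_j(w)$ count the cycles of length $j$ in $w$, and set
\begin{equation}
  R_+ = \sum_{w \in \Sn} \prod_j \theta_j^{k n_j(w)},
  \qquad
  R_- = \sum_{w \in \Sn} \sgn(w) \prod_j \theta_j^{k n_j(w)}.
  \label{e:R}
\end{equation}
The following formulae are due to \cite{ADS2012}. We prove them by the
double count familiar from Burnside's lemma. The order of the group $G$
below also appears, as a likelihood ratio, in
\cite[Section 3]{Sellke2022}.

\begin{proposition}
  We have $\SEP(k) = 1-R_-$ and $\linf(k) = R_+-1$.
  \label{prop:closed}
\end{proposition}

\begin{proof}
  Let $G$ be the random group of those $w \in \Sn$ with
  $X_{w(i)}=X_i$ for all $i$. Thus $w \in G$ when the labels are
  constant on each cycle of $w$. Any $j$ labels agree with probability
  $\theta_j^k$, so $\Prob\{w \in G\} = \prod_j \theta_j^{kn_j(w)}$.

  Exactly $|G|$ of the $n!$ orderings of the cards put the labels in
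  weakly increasing order, and each ordering has the same chance of
  doing so. Therefore
  \begin{displaymath}
    n!\,\Prob\{X_1 \le \cdots \le X_n\} = \E\,|G| = R_+.
  \end{displaymath}
  The sum $\sum_{w \in G}\sgn(w)$ is $1$ if the labels are distinct.
  Otherwise $G$ contains a transposition and the sum is $0$. Therefore
  \begin{displaymath}
    n!\,\Prob\{X_1 < \cdots < X_n\}
    = \Prob\{\text{labels distinct}\}
    = \E \sum_{w \in G} \sgn(w) = R_-.
  \end{displaymath}
  By Lemma~\ref{lem:labels}, $R_-$ and $R_+$ are the minimum and
  maximum of $n!\,P^{*k}$. In $R_+ + R_-$ the odd permutations cancel
  and the identity contributes $2$, so $R_+-1 \ge 1-R_-$.
\end{proof}

An extra digit can only shrink $G$, so both distances are nonincreasing
in $k$.

\section{Main Result}
\label{sec:main}

It remains to estimate $R_\pm$. Write $(n)_j = n(n-1)\cdots(n-j+1)$.

\begin{theorem}
  For any $n$, $k$ and $\theta$, define
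  \begin{displaymath}
    a_j = (n)_j\,\theta_j^k, \qquad
    M = \sum_{j=2}^n a_j, \qquad
    L_\pm = \sum_{j=2}^n (\pm1)^{j-1}\frac{a_j}{j}.
  \end{displaymath}
  Then $R_+ \le e^{L_+}$, and for either sign
  \begin{equation}
    \big| R_\pm - e^{L_\pm} \big| \le \frac{M^2}{2n}\, e^{L_+}.
    \label{e:estimate}
  \end{equation}
  \label{thm:estimate}
\end{theorem}

\begin{proof}
  Consider the cycles $C$ in $\Sn$ of length $j \ge 2$, and give each
  the weight $x(C) = (\pm1)^{j-1}\theta_j^k$. There are $(n)_j/j$ of
  length $j$, so their total weight is $L_\pm$ and
  \begin{equation}
    e^{L_\pm} = \sum_{r \ge 0} \frac{1}{r!}
    \sum_{C_1,\ldots,C_r} x(C_1)\cdots x(C_r).
    \label{e:exp}
  \end{equation}
  A permutation with $r$ nontrivial cycles can be written in $r!$ ways
  as a list of disjoint cycles. Since $\theta_1=1$, the lists of
  pairwise disjoint cycles contribute exactly $R_\pm$ to \eqref{e:exp}.
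  In particular $R_+ \le e^{L_+}$.

  In every other list, some two entries pass through a common card.
  There are $\binom{r}{2}$ choices for the two entries and $n$ for the
  card. A given card lies on $(n)_j/n$ cycles of length $j$, so the
  cycles through it have total absolute weight $M/n$. Hence the other
  lists contribute at most
  \begin{displaymath}
    \sum_{r \ge 2} \frac{1}{r!}\binom{r}{2}\, n
    \Big(\frac{M}{n}\Big)^2 L_+^{\,r-2}
    = \frac{M^2}{2n}\, e^{L_+}
  \end{displaymath}
  in absolute value.
\end{proof}

Comparing a sum over disjoint objects with the unrestricted exponential
is an old idea. It is the first step of the cluster expansion
\cite[Chapter 5]{FV2017}, and $M^2/n$ plays the part of the overlap
term in Janson's inequality \cite{Janson1990}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The $\theta_j$ are symmetric in $\theta$ and $1-\theta$, so assume
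  $\theta \ge 1/2$. Put
  \begin{displaymath}
    \lambda = e^{-c} = \tfrac12 n^2\theta_2^k,
    \qquad
    t = n\theta^k = \sqrt{2\lambda}\,
    \big(\theta/\sqrt{\theta_2}\,\big)^k.
  \end{displaymath}
  Since $\lambda$ is bounded, $k \to \infty$ and $\theta^2<\theta_2$,
  we have $t \to 0$. From $\theta_j \le \theta^{j-2}\theta_2$ we get
  \begin{equation}
    a_2 = 2\lambda(1-1/n), \qquad
    0 \le a_j \le 2\lambda\, t^{j-2} \quad (j \ge 3).
    \label{e:geometric}
  \end{equation}
  Thus $M = O(\lambda)$ and $L_\pm = \pm\lambda + o(\lambda)$, and
  Theorem~\ref{thm:estimate} gives
  $R_\pm = e^{\pm\lambda} + o(\lambda)$. Because
  $e^\lambda-1 \ge 1-e^{-\lambda} \ge \lambda e^{-\lambda}$, the error
  is negligible beside both main terms, and
  Proposition~\ref{prop:closed} yields \eqref{e:main}.
\end{proof}

\begin{remark}
  Fix a real $c_0$, and let $k$ be the integer part of
  $(2\log n-\log 2+c_0)/(-\log\theta_2)$, as in \cite{ADS2012}. Then
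  $c_0+\log\theta_2 < c \le c_0$, so Theorem~\ref{thm:main} applies.
  However, $c$ cannot be replaced by $c_0$ in \eqref{e:main}. Take
  $\theta=1/2$ and $c_0=0$. For $n=2^m$ we have $k=2m-1$ and
  $\SEP(k) \to 1-e^{-1}$, while for $n=2^m-1$ we have $k=2m-2$ and
  $\SEP(k) \to 1-e^{-2}$.
  \label{rem:floor}
\end{remark}

\subsection*{Extensions}

Section~5 of \cite{ADS2012} also contains a general estimate for $R_+$
and some limits with $\theta$ depending on $n$. These follow from
Theorem~\ref{thm:estimate} as well. The general estimate is
\eqref{e:general} below, obtained there with error
$O((1+M')/\sqrt n)$ under the hypothesis
$M' \le \sqrt{n}/(10\log n)$.

\begin{corollary}
  Let $M' = \sum_{j \ge 2} n^j\theta_j^k$ and
  $L' = \sum_{j \ge 2} n^j\theta_j^k/j$. If $M'$ is finite, then
  \begin{equation}
    1 - M'\sqrt{2/n} \;\le\; R_+\, e^{-L'} \;\le\; 1.
    \label{e:general}
  \end{equation}
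\end{corollary}

\begin{proof}
  Put $y = M'/\sqrt{2n}$. For every $j$,
  \begin{displaymath}
    0 \le 1-(n)_j/n^j \le \min\big(1,\, j^2/(2n)\big) \le j/\sqrt{2n},
  \end{displaymath}
  so $0 \le L'-L_+ \le y$. This and $R_+ \le e^{L_+}$ give the upper
  bound. The lower bound is trivial if $y>1$. Otherwise
  \eqref{e:estimate} and $M \le M'$ give
  $R_+e^{-L'} \ge (1-y^2)e^{-y} \ge 1-2y$.
\end{proof}

Now let $\theta \in [1/2,1)$ vary with $n$, and keep the notation
$\lambda = n^2\theta_2^k/2$ and $t = n\theta^k$.

\begin{corollary}
  If $\lambda \to \lambda_0 < \infty$ and $t \to t_0<1$, then
  \begin{align*}
    \linf(k) &\to \frac{\exp(\lambda_0 - t_0 - t_0^2/2)}{1-t_0} - 1,\\
    \SEP(k) &\to 1 - (1+t_0)\exp(-\lambda_0 - t_0 + t_0^2/2).
  \end{align*}
  \label{cor:varying}
\end{corollary}

\begin{proof}
  Note that $\theta_j^k$ is the sum of the $j$th powers of the
  probabilities of the $2^k$ labels. The label $0$ has probability
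  $\theta^k$. Every other label has probability at most
  $\nu = \theta^{k-1}(1-\theta)$, with equality for at least $k$ of
  them. Hence $(n\nu)^2 \le 2\lambda/k$. This tends to $0$, since
  $\theta_2 \ge 1/2$ forces $k \to \infty$. For fixed $j \ge 3$,
  \begin{displaymath}
    0 \le n^j\theta_j^k - t^j \le 2\lambda\,(n\nu)^{j-2} \to 0,
  \end{displaymath}
  so $a_j \to t_0^j$. By \eqref{e:geometric} and dominated convergence,
  $M$ is bounded and
  $L_\pm \to \pm\lambda_0 + \sum_{j \ge 3}(\pm1)^{j-1}t_0^j/j$. Sum the
  series, and apply Theorem~\ref{thm:estimate} and
  Proposition~\ref{prop:closed}.
\end{proof}

To read off the three ranges considered in \cite{ADS2012}, put
$\rho=(1-\theta)/\theta$, so that $t^2 = 2\lambda(1+\rho^2)^{-k}$. In
the first two ranges, take $k$ as in Remark~\ref{rem:floor}.

If $(1-\theta)\log n \to \infty$, then $k\rho^2$ has order
$(1-\theta)\log n$, so $t \to 0$. The proof of Theorem~\ref{thm:main}
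used the fixed value of $\theta$ only to show this, and so
\eqref{e:main} still holds.

If $(1-\theta)\log n \to \kappa \in [0,\infty)$, then
$-\log\theta_2 \sim 2(1-\theta) \to 0$. The rounding is now harmless,
and $k\rho^2 \to \kappa$. Corollary~\ref{cor:varying} applies with
$\lambda_0 = e^{-c_0}$ and $t_0^2 = 2e^{-c_0-\kappa}$, provided that
$c_0>\log 2-\kappa$.

If $\theta = 1-1/n$ and $k = \lfloor n\log n+bn \rfloor$ with $b>0$
fixed, then $t_0=e^{-b}$ and $\lambda_0=t_0^2/2$, which gives
\begin{displaymath}
  \linf(k) \to \frac{\exp(-e^{-b})}{1-e^{-b}}-1,
  \qquad
  \SEP(k) \to 1-(1+e^{-b})\exp(-e^{-b}).
\end{displaymath}

\end{document}
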